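# A short proof of the Redondo–Román theorem on the Hochschild cohomology of triangular string algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redondo and Román computed the dimensions of the Hochschild cohomology groups of a triangular string algebra and showed that cup products of classes of positive degree vanish. We prove both statements directly on the reduced bar complex, without Bardzell's resolution, liftings of cocycles or a diagonal map. Cancelling the common beginning and end of two parallel paths splits this complex into summands. The vanishing of products then follows in a few lines, for every triangular monomial algebra. For a string algebra each off-diagonal summand reduces to part of a square of isomorphisms, and the dimension formula can be read off.

## 1. The theorem and previous work

Let $k$ be a field and $Q$ a finite connected quiver without oriented cycles. Let $I\subset kQ$ be an ideal generated by paths of length at least two, so that $A=kQ/I$ is a *triangular monomial algebra*. Paths are composed from left to right, and $|p|$ is the length of $p$. Two paths are *parallel* if they have the same source and the same target.

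The set $\mathcal P$ of paths not in $I$ is a basis of $A$. Write $\mathcal P_+$ for the set of its members of positive length. A *relation* is a path in $I$ with no proper subpath in $I$.

The algebra $A$ is a *string algebra* if at most two arrows start, and at most two end, at each vertex, and

> **(S)** for every arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\in\mathcal P$, and at most one arrow $\beta'$ with $\beta'\alpha\in\mathcal P$.

The Hochschild cohomology ring is Morita invariant, so the results also cover algebras Morita equivalent to these.

**The sets $AP_n$.** Let $w$ be a path of length $\ell\ge1$. Number its vertices $0,\dots,\ell$ and let $w[x,y]$ be the subpath from $x$ to $y$. No relation contains another, so the relations contained in $w$ start and end in the same order.

Put $x_0=0$ and $x_1=1$. Given $x_{j-1}$ and $x_j$, let $x_{j+1}$ be the endpoint of the leftmost relation in $w$ that starts in the interval $[x_{j-1},x_j)$. Stop if there is no such relation. For $n\ge 1$, we write $w\in AP_n$ if $x_n$ is defined and equals $\ell$.

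Thus $AP_1=Q_1$. For $n\geq2$, the $n-1$ relations selected form an $n$-concatenation with support $w$ in the sense of [RR, §3].

**The sets $X_n$ and $Y_n$.** Consider the parallel pairs $(\rho,\gamma)\in AP_n\times\mathcal P$ in which $\rho$ and $\gamma$ have different first arrows.

* $X_n$ is the set of those with different last arrows and with $Q_1\gamma\subset I$ and $\gamma Q_1\subset I$.
* $Y_n$ is the set of those with the same last arrow $\beta$ such that, writing $\gamma=\hat\gamma\beta$, we have $Q_1\gamma\subset I$ and $Q_1\hat\gamma\not\subset I$.

These are the sets ${}^-(0,0)^-_n$ and ${}^{+-}(0,1)_n$ of [RR]. An arrow cannot occur in any other path parallel to it. So for $n=1$ the conditions on first and last arrows in $X_1$ just say $\rho\neq\gamma$, and $Y_1=\emptyset$.

The main result of [RR] consists of the following two statements for triangular string algebras.

**Theorem A.** *If $A$ satisfies* (S), *then*
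$$
\dim_k \mathrm{HH}^n(A)=\begin{cases}1& n=0,\\ |Q_1|-|Q_0|+1+|X_1| & n=1,\\ |X_n|+|Y_n| & n\ge2.\end{cases}
$$

**Theorem B.** *For every triangular monomial algebra $A$ and all $m,n>0$,*
$$\mathrm{HH}^m(A)\smile \mathrm{HH}^n(A)=0.$$

### Previous proofs

Bustamante [Bu] proved Theorem B for triangular quadratic string algebras and conjectured the general case. He also noted that his proof does not need the bound on the number of arrows at a vertex.

Redondo and Román [RR] proved both theorems for triangular string algebras, using Bardzell's minimal resolution [Ba]. They obtain Theorem A by sorting parallel pairs into many types and computing the differential on each type. For Theorem B they lift cocycles to chain maps, which requires a series of lemmas on overlapping relations and a long verification in five cases.

Artenstein, Letz, Oswald and Solotar [ALOS] proved Theorem B in general. They construct a diagonal map on Bardzell's resolution, verify by a case analysis of overlaps that it is a chain map, and then use graded commutativity. Theorem B fails for triangular algebras that are not monomial; see [DS].

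The simplest earlier proofs that I know of are those of [RR] for Theorem A and of [ALOS] for Theorem B.

### What is new

The contribution is the proof. Both theorems come from one decomposition of the reduced bar complex, equation (2) below. We use no minimal resolution, comparison map or diagonal map, nor the equivalence of left and right concatenations. Overlaps of relations enter only in Lemma 1, which is proved in full. We quote no result about monomial algebras, only the two general facts (F1) and (F2) of Section 2.

Some ideas are borrowed. The use of graded commutativity to compare the two orders of a product is due to [ALOS], and (2) is a bar-complex counterpart of their reduction to irreducible cocycles. Indexing cochains by parallel paths follows Cibils [C]. Lemma 1 is a form of the classical description of Ext between simple modules [GHZ, An]. Its proof uses the matching familiar from algebraic Morse theory [Sk], but needs none of that theory.

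## 2. The reduced bar complex

Write $A=E\oplus J$, where $E=kQ_0$ and $J=k\mathcal P_+$. We use two standard facts.

**(F1)** ([GS], [C]; see also [Bu, §1].) The ring $\mathrm{HH}^*(A)$ is the cohomology of the complex $C^n=\mathrm{Hom}_{E\text{-}E}(J^{\otimes_E n},A)$, with differential
$$
(df)(r_1,\dots,r_{n+1})=r_1f(r_2,\dots,r_{n+1})+\sum_{i=1}^n(-1)^if(\dots,r_ir_{i+1},\dots)+(-1)^{n+1}f(r_1,\dots,r_n)r_{n+1}
$$
and product $(f\smile g)(r_1,\dots,r_{m+n})=f(r_1,\dots,r_m)\,g(r_{m+1},\dots,r_{m+n})$.

**(F2)** ([G].) The ring $\mathrm{HH}^*(A)$ is graded commutative.

Let $p$ be any path of $Q$, possibly in $I$. A *factorization* of $p$ is a sequence $\sigma=(p_1|\cdots|p_n)$ of paths in $\mathcal P_+$ whose concatenation is $p$. Its degree is $n$. A trivial path has one factorization, of degree $0$.

Let $K(p)$ be the complex with basis the factorizations of $p$, whose differential makes one more cut:
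$$
\delta(p_1|\cdots|p_n)=\sum_{i=1}^n(-1)^i\sum_{\substack{p_i=p'p''\\ p',p''\in\mathcal P_+}}(p_1|\cdots|p_{i-1}|p'|p''|p_{i+1}|\cdots|p_n).
$$
We have $\delta^2=0$, because making two cuts in the two possible orders gives opposite signs.

The factorizations of degree $n$ of all paths form a basis of $J^{\otimes_E n}$. Given a factorization $\sigma$ of $p$ and a path $q\in\mathcal P$ parallel to $p$, let $[\sigma;q]$ be the cochain that sends $\sigma$ to $q$ and all other factorizations to $0$. These cochains form a basis of $C$. Extending the notation linearly in $\sigma$, the formula for $d$ becomes
$$
d[\sigma;q]=[\delta\sigma;q]+\sum_{\substack{a\in\mathcal P_+\\ aq\in\mathcal P}}[a|\sigma;\,aq]+(-1)^{n+1}\sum_{\substack{b\in\mathcal P_+\\ qb\in\mathcal P}}[\sigma|b;\,qb],\qquad n=\deg\sigma. \tag{1}
$$

For fixed $p$ and $q$, call the span of the cochains $[\sigma;q]$ the *block* $K(p,q)$. It is a copy of $K(p)$, and as a graded vector space $C$ is the direct sum of its finitely many blocks.

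We use two elementary ways of recognizing an acyclic complex.

**(C1)** *Let $N$ be a complex with $N=U\oplus V$ as a graded vector space. If $V$ is a subcomplex and the component $U\to V$ of the differential is bijective, then $N$ is acyclic.* Indeed, subtracting a coboundary moves any cocycle into $U$, and the only cocycle in $U$ is $0$.

**(C2)** *If a subcomplex of $C$ is a sum of blocks $K(p,q)$ with each $K(p)$ acyclic, then it is acyclic.* Indeed, both sums in (1) lengthen $p$. Filtering by $|p|$ therefore gives a finite filtration whose successive quotients are direct sums of these complexes $K(p)$.

**Lemma 1.** *Let $w$ be a path of length $\ell\geq 1$. Then $H^n(K(w))\cong k$ if $w\in AP_n$, and all other cohomology of $K(w)$ vanishes. In particular, $K(w)$ is acyclic if $w\in\mathcal P$ and $\ell\ge2$.*

*Proof.* Suppose $c=w[x,y]\in\mathcal P_+$. Let $M(x,y)$ be the quotient of $K(w[x,\ell])$ by the subcomplex spanned by the factorizations with a cut strictly between $x$ and $y$. Thus $M(0,1)=K(w)$. If $y=\ell$, then $M(x,y)$ is $k$ in degree $1$.

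Let $y<\ell$. The basis elements of $M(x,y)$ are of three kinds, where $g\in\mathcal P_+$:
$$
\text{(i) }(cg|\cdots),\qquad \text{(ii) }(c|g|\cdots)\text{ with }cg\notin I,\qquad \text{(iii) }(c|g|\cdots)\text{ with }cg\in I.
$$
A further cut takes kind (i) to kind (i) or (ii), and takes kind (ii) to kind (ii). So these two kinds span a subcomplex $N$. The component of $\delta$ from (i) to (ii) is the bijection $(cg|\cdots)\mapsto-(c|g|\cdots)$. Hence $N$ is acyclic by (C1).

If no relation in $w$ starts in $[x,y)$, kind (iii) does not occur, and $M(x,y)=N$ is acyclic.

Otherwise let $z$ be the endpoint of the leftmost such relation. Then $z>y$ because $c\notin I$, and $w[y,z]\notin I$ because it is a proper subpath of a relation. Moreover $cg\in I$ exactly when $g$ begins with $w[y,z]$. Deleting the factor $c$ therefore identifies $M(x,y)/N$ with $M(y,z)$, lowering degrees by one and changing the sign of $\delta$. Hence
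$$H^i(M(x,y))\cong H^{i-1}(M(y,z)).$$

The step $(x,y)\mapsto(y,z)$ is the recursion that defines $AP_n$. If it stops at $x_m$, we obtain $H^n(K(w))\cong H^{n-m+1}(M(x_{m-1},x_m))$. This is $k$ if $x_m=\ell$ and $n=m$, and is $0$ otherwise. If $w\in\mathcal P$, the recursion stops at $x_1=1$, which gives the last assertion. ∎

## 3. The splitting and the cup product

Condition (S) is not used in this section.

A *core* is a pair $(u,v)$ of nontrivial parallel paths, with $v\in\mathcal P$, that have different first arrows and different last arrows.

Let $p\ne q$ be parallel paths with $q\in\mathcal P$. Delete their longest common beginning $a$, and then the longest common end $b$ of what remains. The two paths left are distinct and parallel. Since $Q$ has no oriented cycles, both are nontrivial. Thus
$$(p,q)=(aub,avb)$$
for a core $(u,v)$, and $a,b,u,v$ are uniquely determined.

Adding a common beginning or a common end to $p$ and $q$ does not change their core, and it keeps equal paths equal. So by (1) we have a direct sum **of complexes**
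$$
C=D\oplus\bigoplus_{\text{cores }(u,v)}C(u,v), \tag{2}
$$
where
$$
D=\bigoplus_{p\in\mathcal P}K(p,p),\qquad C(u,v)=\bigoplus_{a,b\,:\ avb\in\mathcal P}K(aub,avb).
$$

For an arrow $\alpha$, let $\theta_\alpha=\sum[p;p]\in D^1$, where the sum is over all $p\in\mathcal P$ containing $\alpha$. This cochain multiplies each path by the number of occurrences of $\alpha$ in it. So it is a derivation, and hence a cocycle.

**Lemma 2.** *We have $\dim H^0(D)=1$, $\dim H^1(D)=|Q_1|-|Q_0|+1$, and $H^n(D)=0$ for $n\ge2$. The classes of the $\theta_\alpha$ span $H^1(D)$.*

*Proof.* The blocks $K(p,p)$ with $|p|\ge2$ form a subcomplex, which is acyclic by Lemma 1 and (C2). By (1) the quotient is the complex $kQ_0\to kQ_1$ that sends a vertex to the sum of its incoming arrows minus the sum of its outgoing arrows. This is the cellular cochain complex of the connected graph underlying $Q$, which gives the dimensions. The image of $\theta_\alpha$ in it is $\alpha$, which gives the last assertion. ∎

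**Proof of Theorem B.** The cocycle $\theta_\alpha$ takes values in the ideal $A\alpha A$. Every cochain in $C(u,v)$ takes values in $AvA$, and hence in the ideal generated by the first arrow of $v$. By (2) and Lemma 2, the cohomology of positive degree is therefore spanned by classes of cocycles each of which takes values in the ideal generated by a single arrow.

Let $f$ and $g$ be two such cocycles, with values in $A\alpha A$ and $A\beta A$ respectively. Then $f\smile g$ takes values in $A\alpha A\beta A$, and $g\smile f$ takes values in $A\beta A\alpha A$. If both $\alpha A\beta$ and $\beta A\alpha$ were nonzero, $Q$ would have an oriented cycle. This includes the case $\alpha=\beta$. So one of $f\smile g$ and $g\smile f$ is the zero cochain. By (F2), both are zero in cohomology. ∎

## 4. The dimension formula

Now assume (S), and fix a core $(u,v)$. There is at most one arrow $\alpha$ with $\alpha v\in\mathcal P$, and at most one arrow $\beta$ with $v\beta\in\mathcal P$. In this section $\alpha$ and $\beta$ denote these arrows when they exist.

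The first arrows of $u$ and $v$ differ. So if $\alpha$ exists, (S) shows that $\alpha$ followed by the first arrow of $u$ lies in $I$. Likewise, if $\beta$ exists, the last arrow of $u$ followed by $\beta$ lies in $I$.

Suppose $avb\in\mathcal P$. Then $a$ is trivial or ends in $\alpha$, and $b$ is trivial or begins with $\beta$. Hence no factor in a factorization of $aub$ can pass through either end of $u$. Juxtaposing factorizations thus gives an isomorphism of complexes, with the usual sign rule:
$$
K(a)\otimes_k K(u)\otimes_k K(b)\cong K(aub). \tag{3}
$$
Since $a,b\in\mathcal P$, Lemma 1 and (3) show that
$$
K(aub)\text{ is acyclic if }|a|\ge2\text{ or }|b|\ge2. \tag{4}
$$

The blocks with $|a|\ge2$ or $|b|\ge2$ form a subcomplex of $C(u,v)$, which is acyclic by (C2). The quotient $\overline C$ has the same cohomology as $C(u,v)$. It consists of those of the following four blocks that exist:
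$$
\begin{array}{ccc}
K(u,v)&\longrightarrow&K(u\beta,v\beta)\\
\big\downarrow&&\big\downarrow\\
K(\alpha u,\alpha v)&\longrightarrow&K(\alpha u\beta,\alpha v\beta).
\end{array}
$$
By (1), the differential of $\overline C$ is $\delta$ within each block, plus the vertical maps $\sigma\mapsto(\alpha|\sigma)$ and the horizontal maps $\sigma\mapsto\pm(\sigma|\beta)$. By (3), each of these maps between two existing blocks is bijective. So a complete row or column is acyclic by (C1). The right column is a subcomplex of $\overline C$, with the left column as quotient.

There are four cases.

1. *Neither $\alpha$ nor $\beta$ exists.* Then $\overline C\cong K(u)$.
2. *Exactly one of them exists.* Then $\overline C$ is one complete row or column, so it is acyclic.
3. *Both exist and $\alpha v\beta\notin I$.* Both columns are complete, so $\overline C$ is acyclic.
4. *Both exist and $\alpha v\beta\in I$.* The left column is complete and the right column is the single block $K(u\beta,v\beta)$. So $H^*(\overline C)\cong H^*(K(u\beta))$.

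**Proof of Theorem A.** The complexes $C(u,v)$ are zero in degree $0$. For $n\geq1$, Lemma 1 shows that $H^n(C(u,v))$ has dimension one in case 1 when $u\in AP_n$, and in case 4 when $u\beta\in AP_n$. Otherwise it is zero.

The cores in case 1 with $u\in AP_n$ are, by definition, the elements of $X_n$.

For a core in case 4 with $u\beta\in AP_n$, the pair $(u\beta,v\beta)$ lies in $Y_n$, because $\alpha$ is the only arrow with $\alpha v\in\mathcal P$ and $\alpha v\beta\in I$. This pair determines the core.

Conversely, let $(\rho,\gamma)\in Y_n$. Then $(\rho,\gamma)=(ub,vb)$ for a core $(u,v)$ and a nontrivial path $b$. By Lemma 1, $K(\rho)$ is not acyclic, so by (4) the path $b$ is the single arrow $\beta$. The conditions $Q_1v\not\subset I$ and $Q_1v\beta\subset I$ now say that $\alpha$ exists and $\alpha v\beta\in I$. So $(u,v)$ is in case 4, with $u\beta\in AP_n$.

The cores therefore contribute exactly $|X_n|+|Y_n|$ to $\dim\mathrm{HH}^n(A)$ in (2). Adding the contribution of $D$ from Lemma 2, and recalling that $Y_1=\emptyset$, gives the formula. ∎

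**Remark.** The proof explains the term $|Y_n|$. Case 4 says that $\alpha v\beta$ is a relation. For $n\ge2$, (3) and Lemma 1 show that $u\beta\in AP_n$ if and only if $u\in AP_{n-1}$. So $|Y_n|$ counts the cores $(u,v)$ in which $u\in AP_{n-1}$ and $v$ is a relation with its first and last arrows removed. In particular, $Y_n$ is empty when all relations are quadratic.

**Example.** Let $Q$ be $1\xrightarrow{\alpha}2\rightrightarrows3\xrightarrow{\beta}4$, with middle arrows $u$ and $v$, and let $I=(\alpha u,\ u\beta,\ \alpha v\beta)$. The summand $D$ contributes one class in each of the degrees $0$ and $1$. The core $(v,u)$ is in case 1 and contributes a class of degree $1$. The core $(u,v)$ is in case 4 and contributes a class of degree $2$. There are no other cores, so the dimensions of $\mathrm{HH}^n(A)$ are $1,2,1,0,0,\dots$

## References

[An] D. J. Anick, *On the homology of associative algebras*, Trans. Amer. Math. Soc. 296 (1986), 641–659.

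[ALOS] D. Artenstein, J. C. Letz, A. Oswald and A. Solotar, *The Hochschild cohomology ring of monomial algebras*, J. Algebra 654 (2024), 108–131; arXiv:2312.14699.

[Ba] M. J. Bardzell, *The alternating syzygy behavior of monomial algebras*, J. Algebra 188 (1997), 69–89.

[Bu] J. C. Bustamante, *The cohomology structure of string algebras*, J. Pure Appl. Algebra 204 (2006), 616–626; arXiv:math/0410123.

[C] C. Cibils, *Rigidity of truncated quiver algebras*, Adv. Math. 79 (1990), 18–42.

[DS] V. Dotsenko and A. Solotar, *Algebraic versions of $\mathbb T^2$ and of $\mathbb P^1\times\mathbb P^1$ and Hochschild cohomology*, arXiv:2511.18073.

[G] M. Gerstenhaber, *The cohomology structure of an associative ring*, Ann. of Math. 78 (1963), 267–288.

[GS] M. Gerstenhaber and S. D. Schack, *Relative Hochschild cohomology, rigid algebras, and the Bockstein*, J. Pure Appl. Algebra 43 (1986), 53–74.

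[GHZ] E. L. Green, D. Happel and D. Zacharia, *Projective resolutions over Artin algebras with zero relations*, Illinois J. Math. 29 (1985), 180–190.

[RR] M. J. Redondo and L. Román, *Hochschild cohomology of triangular string algebras and its ring structure*, J. Pure Appl. Algebra 218 (2014), 925–932; arXiv:1301.0516.

[Sk] E. Sköldberg, *Morse theory from an algebraic viewpoint*, Trans. Amer. Math. Soc. 358 (2006), 115–129.
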